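\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ii}{\mathrm i}

\title[H\"older stability in the shadow for the JMGT equation]{H\"older stability in the geometric shadow for the partial data inverse problem for the JMGT equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R30, 35L35, 35L75}
\keywords{Jordan--Moore--Gibson--Thompson equation, partial data, H\"older stability, three-wave interaction, Gaussian wave packets}

\begin{document}

\begin{abstract}
We study the Jordan--Moore--Gibson--Thompson (JMGT) equation, with Kuznetsov or Westervelt nonlinearity, on an arbitrary compact Riemannian manifold of dimension at least three. Sources and receivers are confined to an arbitrary open piece of the boundary. We prove that, if the nonlinearity does not vanish, the partial Dirichlet-to-Neumann map determines the damping, the sound speed and the nonlinear coefficients with H\"older stability throughout the interior region allowed by finite speed of propagation. No convexity, non-trapping, foliation or visibility condition is imposed. The estimate therefore holds in regions that no ray from the measurement set can enter, and we show that in such regions the linear equation admits no H\"older estimate. The proof uses iterated three-wave interactions to carry wave packets around obstacles and to relay information back to the boundary.
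\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the Problem}
An ultrasound transducer touches only a small part of a body, and much of the body may be hidden from it. In this article we ask how stably the hidden part can be imaged with nonlinear waves.

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\ge3$ with boundary, and let $b\in C^\infty(M)$ be positive. Both $g$ and $b$ are known. Fix $T>0$ and a nonempty open set $\Gamma\subset\partial M$, and write $\Sigma=[0,T]\times\partial M$. The JMGT equation of Kuznetsov type is
\begin{equation}\label{K}
\left\{\begin{aligned}
&\partial_t^3u+\alpha\partial_t^2u-b\Delta_g\partial_tu-c^2\Delta_gu=\partial_t\bigl(\beta(\partial_tu)^2+\kappa|\nabla_gu|_g^2\bigr)&&\text{in }[0,T]\times M,\\
&u=f&&\text{on }\Sigma,\\
&u=\partial_tu=\partial_t^2u=0&&\text{at }t=0.
\end{aligned}\right.
\end{equation}
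In the equation of Westervelt type the right-hand side is $\partial_t^2(\beta u^2)$. The unknown is the quadruple $\mathbf a=(\alpha,c,\beta,\kappa)$ of functions on $M$. For $f$ supported in $(0,T]\times\Gamma$, the partial Dirichlet-to-Neumann (DtN) map is
\[
\Lambda^{\rm K}_{\mathbf a}f=(b\,\partial_\nu\partial_tu+c^2\partial_\nu u)\big|_{(0,T)\times\Gamma},
\]
where $\nu$ is the outward $g$-unit normal. The map $\Lambda^{\rm W}_{\mathbf a}$ is defined in the same way.

High frequency waves follow the geodesics of $G=b^{-1}g$. From now on all lengths, distances and inner products refer to $G$, and distances are measured along curves in $M$. By finite speed of propagation, the data do not depend on $\mathbf a$ outside the closure of
\[
M_T=\{x\in M^{\rm int}:\ 2\dist(x,\Gamma)<T\}.
\]
A shortest path from $\Gamma$ to a point of $M_T$ may creep along $\partial M$, and singularities need not follow it. We call the \emph{shadow} the set of interior points lying on no generalized geodesic of length at most $T+1$ that starts in $\overline\Gamma$. Generalized geodesics, in the sense of \cite{MS}, include reflected and gliding rays. Our questions are the following:
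\begin{itemize}
\item Does the partial DtN map determine $\mathbf a$ with H\"older stability in all of $M_T$, including the shadow?
\item Is the nonlinearity needed for this?
\end{itemize}

Let $\mathcal F^K_\delta$ be the set of real $f\in C^\infty(\Sigma)$ supported in $(0,T]\times\Gamma$ with $\|f\|_{C^K}\le\delta$. We use the energy spaces $E^l=\bigcap_{k\le l}C^k([0,T];H^{l-k}(M))$. A \emph{class} is a compact set $\mathcal A\subset C^\infty(M;\mathbb R)^4$ whose elements satisfy $c>0$. Compactness amounts to an a priori bound on each derivative. The class is \emph{nondegenerate} if all its elements satisfy
\begin{equation}\label{nd}
\beta\ne0\quad\text{and}\quad\beta+\kappa/b\ne0\qquad\text{at every point of }M^{\rm int}.
\end{equation}
This holds in the physical case $\beta>0$, $\kappa\ge0$. The nonlinear coefficients may vanish on $\partial M$.

\subsection{Main Results}
Fix an integer $m\ge n+5$. We begin with the forward problem.

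\begin{proposition}\label{wp}
For every class $\mathcal A$ there is $\delta_0>0$ such that \eqref{K} has a unique smooth solution $u^f$ for all $\mathbf a\in\mathcal A$ and $f\in\mathcal F^m_{\delta_0}$. For each $K\ge m$, the map $f\mapsto u^f\in E^{K-1}$ extends holomorphically to a complex $C^K$-ball about $0$, with radius and bound uniform in $\mathbf a$.
\end{proposition}

For any sufficiently small fixed $\delta_0$ and $\mathbf a_1,\mathbf a_2\in\mathcal A$, put
\[
\varepsilon^{\rm K}=\sup_{f\in\mathcal F^m_{\delta_0}}\|\Lambda^{\rm K}_{\mathbf a_1}f-\Lambda^{\rm K}_{\mathbf a_2}f\|_{L^2((0,T)\times\Gamma)},
\]
and define $\varepsilon^{\rm W}$ likewise. Our main result concerns the Kuznetsov model.

\begin{theorem}\label{main}
Let $\mathcal A$ be a nondegenerate class, $Z\subset M_T$ a compact set and $k\ge0$. There are $C,\mu>0$ such that
\[
\|\mathbf a_1-\mathbf a_2\|_{C^k(Z)}\le C\,(\varepsilon^{\rm K})^\mu\qquad\text{for all }\mathbf a_1,\mathbf a_2\in\mathcal A .
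\]
\end{theorem}

If $T>2\max_M\dist(\cdot,\Gamma)$, the theorem applies to every compact subset of $M^{\rm int}$. In particular, equal data then imply $\mathbf a_1=\mathbf a_2$ on $M$. For the Westervelt model we have the same conclusion.

\begin{theorem}\label{west}
If $\kappa=0$ for all elements of $\mathcal A$, then Theorem \ref{main} holds with $\varepsilon^{\rm W}$ in place of $\varepsilon^{\rm K}$.
\end{theorem}

The stability is produced by the nonlinearity, as the next result shows.

\begin{theorem}\label{lin}
Suppose that the shadow contains an open ball $O$. There is a class with $\beta=\kappa=0$ and $c^2=b$ that contains pairs $\mathbf a_l^\pm$, $l=1,2,\dots$, such that $\alpha_l^+-\alpha_l^-$ is nonzero, is supported in a fixed compact subset of $O$, tends to $0$, and
\[
\varepsilon^{\rm K}(\mathbf a_l^+,\mathbf a_l^-)\le\|\alpha_l^+-\alpha_l^-\|_{L^\infty}^{\,l}.
\]
Thus no H\"older estimate holds in $O$ for the linear equation.
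\end{theorem}

\begin{remark}
The two situations occur together. Let $M=[0,1]_r\times\mathbb T^{n-1}_y$ and $G=dr^2+e^{2ar}dy^2$, and let $\Gamma$ be a small disc in $\{r=0\}$. Then $\dist(\cdot,\Gamma)\le1+\operatorname{diam}\mathbb T^{n-1}$ for every $a>0$. Fix $T$ larger than twice this number, so that $M_T=M^{\rm int}$.

A ray from $\overline\Gamma$ has $y$-momentum of length at most $1$, and it does not glide. Each passage across $[0,1]$ takes time at least $1$ and changes $y$ by at most
\[
\int_0^\infty e^{-2ar}(1-e^{-2ar})^{-1/2}\,dr=1/a .
\]
Hence all interior points whose $y$-coordinate is farther than $(T+2)/a$ from $\Gamma$ are in the shadow. For large $a$ this is most of $M$.
\end{remark}

\subsection{Previous Literature and Related Works}
Our starting point is the work of Qiu, Xu, Ye and Zhou \cite{QXYZ}. They determine $\beta$ and $\kappa$ from full boundary data when the linear part is known, either in Euclidean domains or on three-dimensional manifolds with strictly convex boundary and a convex foliation. They ask about stability on manifolds, about the critical case $\alpha=c^2/b$, and about the recovery of $(\alpha,c)$ from the linear equation. Earlier uniqueness results are in \cite{FYY}, and simple manifolds are treated in \cite{QXYZ2}.

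The closest stability result is due to Fu, Qiu, Zheng and Zhou \cite{FQZZ}. It uses full data and known $b$ and $c$. It assumes the foliation condition for the linear coefficients, and constant $b$ for the nonlinear one. For the Westervelt equation see \cite{AUZ,UZ}, and \cite{W} for H\"older stability under the foliation condition.

H\"older estimates for linear wave equations are known, for example, near generic simple metrics \cite{SU} and under hyperbolic trapping \cite{AG}. When the unknown coefficient is hidden behind an obstacle, Busch, Lassas, Oksanen and Salo \cite{BLOS} proved exponential instability for the linear wave equation; see also \cite{KRS}. Theorem \ref{lin} is a simple result of the same kind.

The use of nonlinear interactions as artificial sources goes back to Kurylev, Lassas and Uhlmann \cite{KLU}. Three-wave interactions and broken light ray transforms were developed in \cite{CLOP,FO,HUZ}. H\"older stability by higher order linearization was proved in \cite{LLPT}, and reflected Gaussian beams were applied to partial data in \cite{LW}. Linearization at a nonzero solution is classical, and it is used for the JMGT equation in \cite{QXYZ2}. Generating new modes by repeated quadratic interactions is also a familiar idea in control theory \cite{AS}. We borrow all these ideas. In the inverse problems just cited, the point to be imaged is joined to the measurement set by rays.

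In contrast, Theorem \ref{main} needs no such rays. As far as we know, it is the first H\"older estimate for an inverse boundary problem for waves that holds in the shadow. It gives stability on arbitrary manifolds, includes the critical case, and recovers $(\alpha,c)$, although from nonlinear data. Unlike \cite{QXYZ}, it requires \eqref{nd}.

The proof has two new ingredients. The first is a finite tree of three-wave interactions that delivers wave packets to any interior point. The difficulty is that packets survive their interaction, reflect, and may meet again; on a round sphere they always do. We design the tree so that every such meeting is too late to matter. The second ingredient is a relay. The packets measure an \emph{arbitrary} small solution at a point, provided that all small solutions can already be measured at a nearby point.

Section \ref{s2} treats well-posedness and linearization. We construct the trees in Section \ref{s3} and the associated waves in Section \ref{s4}. Theorems \ref{main} and \ref{west} are proved in Section \ref{s5}, and Theorem \ref{lin} in Section \ref{s6}. Section \ref{s7} lists some open problems.

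\section{Local Well-Posedness and Higher Order Linearization}\label{s2}

Set $\omega=c^2/b$, $\gamma=\alpha-\omega$, $\lambda=\kappa/b$ and $\Box=\partial_t^2-b\Delta_g$. Then \eqref{K} reads
\[
Pu=\partial_tQ(u,u),\qquad P=(\partial_t+\omega)\Box+\gamma\partial_t^2,\qquad Q(v,w)=\beta\,\partial_tv\,\partial_tw+\lambda\langle d_xv,d_xw\rangle .
\]
All solutions below vanish near $t=0$. On such functions $\partial_t+\omega$ has the inverse $JF(t)=\int_0^te^{-\omega(t-s)}F(s)\,ds$, and $J\partial_t=1-\omega J$.

\subsection{Proof of Proposition \ref{wp}}
The equation is equivalent to
\begin{equation}\label{mem}
\Box u=(1-\omega J)\bigl(Q(u,u)-\gamma\partial_tu\bigr).
\end{equation}
Write $\|\cdot\|_{l,t}$ for the norm of $E^l$ on $[0,t]$. The Dirichlet problem for $\Box$ is solvable, with the standard estimate \cite{LLT}
\begin{equation}\label{en}
\|v\|_{l+1,t}\le C\Bigl(\|v|_\Sigma\|_{C^{l+2}}+\int_0^t\|\Box v\|_{l,s}\,ds\Bigr).
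\end{equation}
The operator $J$ is bounded in these norms. Picard iteration therefore solves the linear part of \eqref{mem} on $[0,T]$. For $l>n/2$, the form $Q$ is bounded from $E^{l+1}\times E^{l+1}$ to $E^l$. With $l=K-2$, the contraction principle gives a solution for small complex $f$, depending holomorphically on $f$. Uniqueness follows from Gronwall's inequality. Smoothness for smooth $f$ follows from \eqref{en} and the Moser product estimates. \qed

If $\kappa=0$, then $\partial_tu^f$ solves the Westervelt problem with boundary value $\partial_tf$. Hence that problem is also well posed, and
\begin{equation}\label{KW}
\Lambda^{\rm W}(\partial_tf)=\partial_t\Lambda^{\rm K}f .
\end{equation}

\subsection{Linearization at a background}
Let $u=u^f$ be a small real solution, which we call a \emph{background}. Given finitely many complex boundary values $f_i$ and a nonempty set $S$ of indices, put
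\[
u_S=\Bigl(\prod_{i\in S}\partial_{\epsilon_i}\Bigr)u^{f+\sum\epsilon_if_i}\Big|_{\epsilon=0},\qquad P_u=P-2\partial_tQ(u,\cdot).
\]
Differentiating the equation gives
\begin{equation}\label{hier}
P_uu_S=\partial_t\sum_{S'\sqcup S''=S}Q(u_{S'},u_{S''}),
\end{equation}
where the sum is over ordered pairs of nonempty sets. On $\Sigma$ we have $u_{\{i\}}=f_i$, and $u_S=0$ if $|S|>1$.

A family of functions depending on $h\in(0,1]$ is \emph{negligible} in a relatively open set if all its derivatives are $O(h^\infty)$ on compact subsets.

\begin{lemma}\label{local}
Let $\mathcal D=\{(t,x):t+\dist(x,x_*)<t'\}$. If $P_uv$ and $v|_\Sigma$ are negligible in $\mathcal D$, then so is $v$.
\end{lemma}

\begin{proof}
The equation $P_uv=F$ is equivalent to $\Box v=JF+(1-\omega J)(2Q(u,v)-\gamma\partial_tv)$. It is solved by Picard iteration, so negligible data give a negligible solution. Both $J$ and the solution operator of $\Box$ preserve vanishing on $\mathcal D_s=\{t+\dist(x,x_*)<s\}$. For $s<t'$, split the data with a cutoff that equals $1$ on $\mathcal D_s$ and is supported in $\mathcal D$. One part is negligible everywhere, and the other does not affect $\mathcal D_s$.
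\end{proof}

Write $\varepsilon$ for $\varepsilon^{\rm K}$, or for any positive upper bound of it, which we may assume small. The notation $X\approx Y$ means that, for some $C,\mu,K,\delta>0$,
\[
|X-Y|\le C\varepsilon^\mu\qquad\text{for all }\mathbf a_1,\mathbf a_2\in\mathcal A\text{ and all backgrounds }f\in\mathcal F^K_\delta .
\]
These four constants may change finitely many times. We use two consequences of the interpolation inequality $\|F\|_{C^k}\le C\|F\|_{C^0}^{1/2}\|F\|_{C^{2k}}^{1/2}$.

\begin{lemma}\label{interp}
{\rm(a)} If $X\approx0$ on a fixed open set, and each derivative of $X$ is uniformly bounded once $K$ is large, then each derivative of $X$ is $\approx0$ on compact subsets.

{\rm(b)} Let $R(u_1^f,u_2^f)$ be a linear combination, with bounded coefficients independent of $f$, of derivatives of the two solutions at a point. If $R(u_1^f,u_2^f)\approx0$, then for each $S$
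\[
|R(u_{1,S},u_{2,S})|\le C\varepsilon^\mu\prod_{i\in S}\|f_i\|_{C^K}
\]
for all backgrounds in some $\mathcal F_\delta^K$.
\end{lemma}

\begin{proof}
Part (a) is immediate. For (b), take real $f_i$ of small fixed $C^K$ norm and interpolate in the variables $\epsilon_i$. The higher derivatives are bounded by Proposition \ref{wp} and Cauchy's estimates. The general case follows by multilinearity.
\end{proof}

Since $\Lambda^{\rm K}_{\mathbf a}f$ is bounded in $C^1$, interpolation also gives $\Lambda^{\rm K}_{\mathbf a_1}f\approx\Lambda^{\rm K}_{\mathbf a_2}f$ pointwise on compact subsets of $(0,T)\times\Gamma$.

\section{Trees of Geodesics}\label{s3}

Fix $y_0\in\Gamma$, and put
\[
d(x)=\dist(x,y_0),\qquad\varrho(x)=\dist(x,\partial M),\qquad\psi(t,x)=t-d(x).
\]
We call $\psi$ the \emph{lag}. Near $\partial M$ we write $N=\nabla\varrho$.

A \emph{ray} is a curve $t\mapsto(t,\sigma(t))$, where $\sigma$ is a unit speed geodesic reflected at $\partial M$ by the usual law. It is \emph{regular} if it has finitely many reflections in the time interval considered, all of them transversal. We use two classical facts.
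\begin{itemize}
\item[(F1)] Almost every initial vector gives a regular ray \cite[Chapter 6]{CFS}. Regularity is an open condition.
\item[(F2)] Shortest paths in $M$, parametrized by arclength, are $C^1$ and have uniformly Lipschitz velocity \cite{ABB}.
\end{itemize}

\subsection{A second meeting costs time}
Choose a finite atlas of charts $(y,x^n)$, with balls or half-balls as images, in which
\[
G=G_{ab}(y,x^n)\,dy^ady^b+(dx^n)^2 .
\]
The charts that meet $\partial M$ are boundary normal coordinates. Take $L>0$ so small that every ball of radius $3L$ lies in a chart. Let $\theta^\top$ denote the part of a vector $\theta$ orthogonal to $\partial_{x^n}$.

\begin{lemma}\label{meet}
For every sufficiently small $L$ there is $c_0>0$ with the following property. Let $d(x)\ge L$. Suppose that two regular rays leave $z=(t,x)$ with directions $\theta,\theta'$ and meet again at $z'$. Then, in any chart of the atlas containing the ball $B(x,2L)$,
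\[
\psi(z')\ge\psi(z)+c_0|\theta^\top-\theta'^\top|^2 .
\]
\end{lemma}

\begin{proof}
Put $\vartheta=|\theta^\top-\theta'^\top|$. Let $\sigma(s),\sigma'(s)$ be the two reflected geodesics from $x$, meeting at $x'$ when $s=s_1>0$. We must bound $E=d(x)+s_1-d(x')\ge0$ from below.

Along a regular ray, and along a shortest path, the tangential momentum $\xi_a=G_{ab}\dot y^b$ is continuous and satisfies
\begin{equation}\label{EL}
\dot\xi_a=\tfrac12\,\partial_{y^a}G_{bc}\,\dot y^b\dot y^c .
\end{equation}
Indeed, this is the Euler--Lagrange equation of the energy $\frac12\int|\dot\sigma|^2$ for variations of $y$ alone. Such variations are admissible even along $\partial M$, and reflections preserve $\xi$.

\emph{Case $s_1\ge L$.} Let $e$ be the final velocity of a shortest path from $y_0$ to $x$. One of the two directions, say $\theta$, satisfies $|\theta^\top-e^\top|\ge\vartheta/2$. Join the last piece of length $L$ of the shortest path to $\sigma|_{[0,L]}$. This is a unit speed curve on $[-L,L]$ whose tangential momentum jumps at $0$ by some $j\in\mathbb R^{n-1}$, with $|j|\ge\vartheta/C$.

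Replace $y(s)$ by $y(s)+\epsilon(L-|s|)j$ and keep $x^n(s)$. The new curve lies in $M$. By \eqref{EL}, its energy changes by $-\epsilon L|j|^2+O(\epsilon^2L|j|^2)$. For small fixed $\epsilon$ the energy, and hence the length, drops by at least $L\vartheta^2/C$. Thus $d(\sigma(L))\le d(x)+L-L\vartheta^2/C$, and so $E\ge L\vartheta^2/C$.

\emph{Case $s_1<L$.} Write $\Delta$ for the difference, in coordinates, of quantities attached to $\sigma$ and $\sigma'$. The curve $(\sigma+\sigma')/2$ lies in $M$ and joins $x$ to $x'$. By Taylor's formula its energy is at most
\[
\frac{s_1}2-\frac1C\int_0^{s_1}|\Delta\dot\sigma|^2+C\int_0^{s_1}|\Delta\sigma|^2 .
\]
For small $L$, Poincar\'e's inequality absorbs the last term. On the other hand $\dist(x,x')\ge s_1-E$, so the energy is at least $s_1/2-E$. Hence $\int|\Delta\dot\sigma|^2\le CE$ and $|\Delta\sigma|\le C\sqrt{LE}$.

Now \eqref{EL} and Gronwall's inequality give
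\[
\Delta\dot y(s)=\Delta\dot y(0)+O\bigl(L\vartheta+\sqrt{LE}\bigr),\qquad0\le s\le s_1 .
\]
The left side has integral zero, and $|\Delta\dot y(0)|\ge\vartheta/C$. For small $L$ we obtain $E\ge\vartheta^2/(CL)$.
\end{proof}

\subsection{Good trees}
A pair $(x_*,x')$ is a \emph{step} of length $r=\dist(x_*,x')>0$ if either
\begin{itemize}
\item[(i)] $3r<\varrho(x_*)$, or
\item[(ii)] $x'=y_0$, and $x_*$ is the point at distance $r$ on the inward normal geodesic from $y_0$.
\end{itemize}
We only consider $r$ smaller than the injectivity radius and the width of the boundary collar.

A \emph{tree} is a finite rooted tree whose edges are future directed segments of rays without reflection, and whose vertices lie in $(0,T)\times M^{\rm int}$. We require the following.
\begin{itemize}
\item Each vertex has one outgoing edge and three incoming edges, except that the root $z_*=(t_*,x_*)$ has four incoming edges. Edges ending at the same vertex are called \emph{siblings}.
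\item At each vertex, the directions of all these edges are distinct points of one circle in the unit sphere.
\item An edge that does not start at a vertex is a \emph{leaf}. It starts transversally on $(0,T)\times\Gamma$.
\end{itemize}
The outgoing edge of the root runs from $z_*$ to $(t_*+r,x')$ along a step. For an edge $i$, let $S_i$ be the set of leaves that precede or equal $i$. Let $\mathcal R_i$ be the ray that begins with $i$ and is continued up to time $t_*+3r$. Put
\[
\mathcal D=\{(t,x):\ t+\dist(x,x_*)<t_*+3r\}.
\]

Consider a vertex with outgoing direction $\theta_0$ and three incoming directions $\theta_1,\theta_2,\theta_3$. Since these are distinct points of a circle, for each $\tau_0\ne0$ there are unique $\tau_1,\tau_2,\tau_3$, all nonzero, such that
\begin{equation}\label{res}
\zeta_1+\zeta_2+\zeta_3=\zeta_0,\qquad\zeta_i=\tau_i(dt-\theta_i^\flat).
\end{equation}
The ratios $\tau_i/\tau_0$ are the barycentric coordinates of $\theta_0$.

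For covectors $\zeta=(\tau,\xi)$ put $p(\zeta)=\tau^2-|\xi|^2$ and $q(\zeta,\zeta')=\beta\tau\tau'+\lambda\langle\xi,\xi'\rangle$. Define
\begin{equation}\label{sym}
\mathfrak p_{ij}=\frac{2q(\zeta_i,\zeta_j)}{p(\zeta_i+\zeta_j)}=\frac{\beta+\lambda\langle\theta_i,\theta_j\rangle}{1-\langle\theta_i,\theta_j\rangle},\qquad
\mathfrak s=\sum_{k=1}^3\mathfrak p_{ij}\,q(\zeta_k,\zeta_i+\zeta_j),
\end{equation}
where $\{i,j,k\}=\{1,2,3\}$.

\begin{definition}
A tree is \emph{good} for $\mathbf a$ if the following hold.
\begin{itemize}
\item[(G1)] Every ray $\mathcal R_i$ is regular.
\item[(G2)] If $S_i\cap S_j=\emptyset$, then $\mathcal R_i$ and $\mathcal R_j$ do not meet in $\overline{\mathcal D}$, except that siblings meet at their common vertex.
\item[(G3)] At each vertex, and for each three incoming edges, $\mathfrak s$ and all the numbers $\tau_i+\tau_j$ and $\mathfrak p_{ij}$ are nonzero.
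\end{itemize}
\end{definition}

\begin{proposition}\label{tree}
For every $\eta>0$ there is $r_0>0$ with the following property. Let $(x_*,x')$ be a step of length $r\le r_0$, let $d(x_*)+\eta<t_*<T-r$, and let $\mathbf a$ satisfy \eqref{nd}. Then there is a good tree with root $(t_*,x_*)$ and this step. Conditions {\rm(G1)--(G3)} persist, with the same $\mathcal D$, under small changes of $\mathbf a$ and of the tree, including its root and its outgoing edge.
\end{proposition}

\begin{proof}
\textbf{Step 1. Constants.}
Choose $L<\eta/6$ as in Lemma \ref{meet}. Take it so small that, from every $x$ with $d(x)<2L$, each geodesic traced backwards from a direction close to $N$ reaches $\Gamma$ transversally within length $3L$. We also take $10L$ below the injectivity radius and the collar width. Put
\[
\vartheta(s)=\vartheta_0\exp(-1000\,s/c_0),\qquad\vartheta_{\min}=\vartheta(\max d),
\]
where $\vartheta_0$ is small and $c_0\vartheta_0^2<\eta$. Choose $r_0<L$ with $3r_0\le c_0\vartheta_{\min}^2/4$. Finally choose
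\[
\delta_1\ll\min\bigl(\vartheta_{\min}^2,L^2,\varrho(x_*)\bigr),\qquad\ell\ll\delta_1\vartheta_{\min}^2 .
\]

\textbf{Step 2. Construction.}
We work backwards from the root. Suppose that a vertex $z=(t,x)$ with $\varrho(x)\ge\delta_1$ and its outgoing direction $\theta_0$ are given. Write $\vartheta=\vartheta(d(x))$, and fix a chart containing $B(x,3L)$. If $d(x)\ge2L$, let $e$ be the final velocity of a shortest path from $y_0$ to $x$. Otherwise let $e=N$. Since $n\ge3$, there is a unit vector $w$ orthogonal to both $e$ and $\partial_{x^n}$.

Call $x$ \emph{low} if $d(x)\ge2L$ and $\varrho(x)<2\delta_1$. In that case (F2), applied to the nonnegative function $\varrho$ along the shortest path, gives $\langle e,N\rangle\le C\sqrt{\delta_1}\le\vartheta$. Rotate $e$ within $w^\perp$, towards $-N$ if $x$ is low. We find a unit vector $e^\sharp\perp w$ such that
\[
|e^\sharp-e|\le20\vartheta,\qquad|e^\sharp-\theta_0|\ge4\vartheta,\qquad\langle e^\sharp,N\rangle\le-4\vartheta\ \text{ if $x$ is low}.
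\]

Consider the circle through $\theta_0$ and $\theta_\pm=\sqrt{1-\vartheta^2}\,e^\sharp\pm\vartheta w$. The point $\theta_0$ is outside the ball with diameter $[\theta_-,\theta_+]$. Hence the arc from $\theta_-$ to $\theta_+$ that avoids $\theta_0$ lies in this ball. Choose the three incoming directions on this arc, with $w$-components $-\vartheta$, $0$ and $\vartheta$. At the root choose four distinct points of the arc. The incoming directions satisfy
\begin{equation}\label{dirs}
|\theta_i-e|\le22\vartheta,\qquad\langle\theta_i,N\rangle\le-2\vartheta\ \text{ if $x$ is low},\qquad|\theta_i^\top-\theta_j^\top|\ge\vartheta\quad(i\ne j),
\end{equation}
the last inequality at all vertices other than the root.

If $d(x)<2L$, trace these edges back to $\Gamma$; they are leaves. Otherwise give each of them length $\ell$, and declare its initial point $z^-=(t-\ell,x^-)$ a new vertex. By \eqref{dirs} and the choice of $\ell$, we still have $\varrho(x^-)\ge\delta_1$.

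The last piece of length $\delta_1/2$ of the shortest path to $x$ is an interior geodesic. Expanding the distance from its initial point gives
\begin{equation}\label{prog}
d(x^-)\le d(x)-\ell\langle\theta_i,e\rangle+C\ell^2/\delta_1\le d(x)-\ell+250\,\ell\vartheta^2\le d(x)-\ell/2 .
\end{equation}
So the construction stops after finitely many generations. Every vertex other than the root has $d>L$.

\textbf{Step 3. Siblings.}
By \eqref{prog} and the monotonicity of $\vartheta(\cdot)$,
\[
\psi(z)-\psi(z^-)\le250\,\ell\,\vartheta(d(x))^2\le500\int_{d(x^-)}^{d(x)}\vartheta(s)^2\,ds .
\]
Summing along the tree, we get for every vertex $z=(t,x)$
\begin{equation}\label{lag}
\psi(z_*)-\psi(z)\le\tfrac14c_0\,\vartheta(d(x))^2 .
\end{equation}
In particular, all leaves start after time $t_*-d(x_*)-\eta/4-3L>0$.

By the triangle inequality, $\psi\le\psi(z_*)+3r$ on $\overline{\mathcal D}$. If $z\ne z_*$, then \eqref{lag} and the choice of $r_0$ give
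\[
\psi\le\psi(z)+\tfrac12c_0\,\vartheta(d(x))^2\qquad\text{on }\overline{\mathcal D}.
\]
By Lemma \ref{meet} and \eqref{dirs}, two regular sibling rays through $z$ can meet again only where $\psi\ge\psi(z)+c_0\vartheta(d(x))^2$. This is outside $\overline{\mathcal D}$. They do not meet before $z$, because the edges are short.

The rays entering the root are followed only for a time $3r$ beyond it. They stay in the interior: in case (i) because $3r<\varrho(x_*)$, and in case (ii) because they are almost normal. So they are regular and meet only once. The outgoing ray of the root is also regular. All these conclusions hold with a margin, so they remain valid for nearby trees.

\textbf{Step 4. General position.}
We perturb the tree, keeping the root and its outgoing edge fixed. Three points determine a circle. So at any vertex the outgoing direction and two incoming directions can be varied independently, the other directions being adjusted.

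Let $i$ be an edge that ends at a vertex other than the root, and let $i^+$ be the outgoing edge there. Varying the direction and the length of $i^+$ moves the end point of $i$ through an open piece of a backward light cone. The edge $i$ is transversal to this cone, since it is not parallel to $i^+$. By also varying the direction of $i$, we obtain every ray close to $\mathcal R_i$. In doing so we may keep fixed every edge that does not precede the end point of $i^+$. We may also keep fixed any one sibling of $i^+$, together with all edges preceding it. By (F1), condition (G1) holds on an open dense set of nearby trees.

Next suppose that $S_i\cap S_j=\emptyset$ and that $i,j$ are not siblings. Their paths to the root merge at a vertex, and one of the two edges, say $i$, does not end there. We can then move $\mathcal R_i$ freely while $\mathcal R_j$ stays fixed. Rays form a manifold of dimension $2n-1$. The regular rays that meet $\mathcal R_j$ are parametrized by a point of $\mathcal R_j$ and a direction, that is, by $n$ parameters. They form a null set. So $\mathcal R_i\cap\mathcal R_j=\emptyset$ on an open dense set of nearby trees.

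Finally consider (G3). Fix a vertex, its circle and $\theta_0$, and let $\tau_0=1$. The quantities in (G3) are real analytic functions of $(\theta_1,\theta_2,\theta_3)$. In each component of their domain we can let the three points coalesce away from $\theta_0$, with mutual distances comparable to $\epsilon\to0$. The $\tau_k$ are ratios of areas of triangles, so $|\tau_k|\asymp\epsilon^{-2}$. Hence $\tau_i+\tau_j=1-\tau_k\neq0$. Since $\beta+\lambda\ne0$, we also have
\[
\mathfrak p_{ij}=\frac{(\beta+\lambda)(1+O(\epsilon^2))}{1-\langle\theta_i,\theta_j\rangle}\ne0,\qquad
\mathfrak s=-(\beta+\lambda)^2\sum_{k=1}^3\frac{\tau_k^2\,(1+O(\epsilon^2))}{1-\langle\theta_i,\theta_j\rangle}\ne0 .
\]
So (G3) holds at this vertex for an open dense set of directions. Changing these directions affects only earlier edges. We can therefore treat the vertices in turn, starting from the root.

We have imposed finitely many open dense conditions, so a good tree exists. The last assertion of the proposition follows from openness and Step 3.
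\end{proof}

\section{Gaussian Wave Packets}\label{s4}

We use the standard calculus of wave packets \cite{CR,R}. We include the details needed for $P_u$.

\subsection{Packets and spots}
A \emph{symbol} is a family of Schwartz functions with an expansion $F\sim\sum_{k\ge0}h^{k/2}F_k$ in the Schwartz space. We call $F_0$ its \emph{profile}. A \emph{Gaussian} is a function $Ce^{-\langle\mathsf MY,Y\rangle}$ with $C\ne0$, $\mathsf M$ symmetric and $\operatorname{Re}\mathsf M>0$. Fixed cutoffs are understood in the following two definitions.

A \emph{spot} of order $\nu$ at $z_0=(t_0,x_0)$, with covector $\zeta$, is a function
\[
h^{-\nu}e^{\ii\zeta\cdot Z/h}F(Z/\sqrt h;h),\qquad Z=(t-t_0,\exp_{x_0}^{-1}x),
\]
where $F$ is a symbol. We write $Z/\sqrt h=(s,Y)$. Spots on $\Sigma$ are defined in the same way, in boundary coordinates.

A \emph{packet} of order $\nu$ and frequency $\tau\ne0$, along an unreflected ray $(t,\sigma(t))$, is a function
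\[
h^{-\nu}e^{-\ii\tau\langle\dot\sigma(t),X\rangle/h}a(t,X/\sqrt h;h),\qquad x=\exp_{\sigma(t)}X .
\]
Here $X$ is written in a parallel frame, and $a(t,\cdot)$ is a symbol depending smoothly on $t$.

Let $z_0$ be a point of the ray, with direction $\theta$, and put $\zeta=\tau(dt-\theta^\flat)$. The phase of the packet is $\zeta\cdot Z+O(|Z|^3)$. Taylor expansion shows that near $z_0$ the packet has an expansion in powers of $\sqrt h$, with leading term
\begin{equation}\label{near}
h^{-\nu}e^{\ii\zeta\cdot Z/h}a_0(t_0,Y-s\theta).
\end{equation}
The later terms are polynomials in $s$ times Schwartz functions of $Y-s\theta$. Consequently, the product of a packet and a spot on its ray is a spot. The product of two packets whose rays cross at $z_0$ in different directions is also a spot near $z_0$. In both cases the covectors add and the profiles multiply.

Define the one-forms on $[0,T]\times M$
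\begin{equation}\label{Theta}
\Theta=\beta\,\partial_tu\,dt-\lambda\,d_xu,\qquad\Omega=\Theta-\tfrac12\gamma\,dt .
\end{equation}
We say that $U$ is a \emph{solution packet} if $P_uU$ is negligible.

\begin{lemma}\label{calc}
\leavevmode
\begin{itemize}
\item[(a)] There is a solution packet with any prescribed symbol at time $t_0$. Its profile is
\[
a_0(t)=\exp\Bigl(\int_{t_0}^t\Omega(\partial_t+\dot\sigma)\,dt\Bigr)\,\mathcal U(t,t_0)\,a_0(t_0).
\]
The operator $\mathcal U$ depends only on $g$, $b$, $\tau$ and the ray, and it maps Gaussians to Gaussians.
\item[(b)] Let a ray cross $\Sigma$ transversally, with covector $\zeta$. Every spot on $\Sigma$ at that point with covector $\zeta|_{T\Sigma}$ is, up to a negligible term, the trace of a solution packet along the ray. A Gaussian profile gives a Gaussian profile. Solution packets can be continued along regular rays so that their traces at the reflections are negligible.
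\item[(c)] Let $F$ be an interior spot of order $\nu$ with $\tau p(\zeta)\ne0$. There is a spot $W$ of order $\nu-3$, with profile $F_0/(\ii^3\tau p(\zeta))$, such that $P_uW-F$ is negligible.
\item[(d)] Let $F$ be an interior spot of order $\nu$ with $\zeta=\tau(dt-\theta^\flat)$ and $\tau\ne0$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. There are a spot $W$ and a solution packet $U$ along the ray with direction $\theta$ such that $P_u(\chi(s)U+W)-F$ is negligible. The packet has order $\nu-5/2$, and its profile at $t_0$ is
\[
a_0(Y)=-\frac1{2\tau^2}\int_{\mathbb R}F_0(s,Y+s\theta)\,ds .
\]
\end{itemize}
Each estimate involves finitely many derivatives of $\mathbf a$ and $u$, and is locally uniform in the points and covectors.
\end{lemma}

\begin{proof}
(a) Apply $\Box$ to a packet. The terms of relative size $h^{-2}$ and $h^{-3/2}$ cancel, because the ray is a null bicharacteristic. The next term is
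\[
2\ii\tau h^{-1}\bigl(\partial_t-\ii\mathcal H(t)-\rho(t)\bigr)a_0 .
\]
Here $\mathcal H(t)$ is the Weyl quantization of a real quadratic form and $\rho(t)$ is a scalar. Both are independent of $\mathbf a$ and $u$. To leading order, $\partial_t$ acts on a packet as multiplication by $\ii\tau/h$, and $Q(u,\cdot)$ acts as multiplication by $(\ii\tau/h)\,\Theta(\partial_t+\dot\sigma)$. So the leading term of $P_uU$ is
\begin{equation}\label{tr}
-2\tau^2h^{-2}\bigl(\partial_t-\ii\mathcal H(t)-\rho(t)-\Omega(\partial_t+\dot\sigma)\bigr)a_0 .
\end{equation}
The evolution generated by a quadratic Hamiltonian preserves the Schwartz space and the set of Gaussians \cite{CR}. The functions $a_k$, $k\ge1$, solve the same equation with sources determined by earlier terms. Asymptotic summation gives (a).

(b) By \eqref{near}, the trace of a packet is a spot on $\Sigma$. Its profile is obtained from $a_0(t_0)$ by an invertible linear change of variables, followed by multiplication by $e^{\ii\mathsf q}$ with $\mathsf q$ a real quadratic form. This map is invertible on the Schwartz space, so the symbol can be chosen term by term. At a reflection, the incident and reflected covectors have the same restriction to $T\Sigma$. We add the reflected packet with the opposite trace.

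(c) On such spots $P_u$ acts as $h^{-3}(\ii^3\tau p(\zeta)+O(\sqrt h))$, with a full expansion. We solve term by term.

(d) Now $p(\zeta)=0$. In normal coordinates, the leading part of $P_u$ on spots is
\[
-2\tau^2h^{-5/2}(\partial_s+\theta\cdot\partial_Y).
\]
For a solution packet $U$, the function $P_u(\chi(s)U)$ equals $[P_u,\chi(s)]U$ up to a negligible term. This is a spot with profile $-2\tau^2\chi'(s)a_0(Y-s\theta)$. With the stated $a_0$, the difference between $F_0$ and this profile has zero integral along every line parallel to $(1,\theta)$. It is therefore $\partial_s+\theta\cdot\partial_Y$ applied to a Schwartz function, which gives the profile of $W$. The remaining error is a spot of order $\nu-1/2$. We iterate and sum asymptotically.
\end{proof}

\subsection{The waves generated by a tree}
Take a tree that satisfies (G1), (G2) and the condition $\tau_i+\tau_j\ne0$ of (G3). Discard one of the four edges entering the root, together with all edges preceding it. Give frequency $1$ to the outgoing edge of the root. Then \eqref{res} assigns a nonzero frequency to every edge.

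For each leaf $i$, let $f_i$ be the spot on $\Sigma$ at its initial point, with the corresponding covector and symbol $e^{-s^2-|Y|^2}$. We take it supported in $(0,T)\times\Gamma$. It does not depend on $\mathbf a$ or $f$, and $\|f_i\|_{C^K}\le Ch^{-K}$.

\begin{proposition}\label{waves}
In $\mathcal D$, up to negligible terms, the following hold.
\begin{itemize}
\item[(a)] If $S=S_i$ for an edge $i$, then $u_S$ is concentrated on $\mathcal R_i$. Away from the initial point it is a solution packet, with reflections. At a point $z$ of the edge $i$, other than the initial point, its profile is
\begin{equation}\label{prod}
\Bigl(\prod_v\mathfrak s_v\Bigr)\exp\Bigl(\int_{\mathcal T_z}\Omega\Bigr)\,\mathfrak g .
\end{equation}
Here $\mathcal T_z$ consists of the part of $i$ before $z$ and all edges preceding $i$, and $v$ runs over the vertices at which these edges start. The Gaussian $\mathfrak g$ and the order do not depend on $\mathbf a$ or $f$.
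\item[(b)] If $S=S_i\cup S_j$ for two siblings, then $u_S$ is a spot at their vertex with covector $\zeta_i+\zeta_j$. Its profile is $\mathfrak p_{ij}$ times that of $u_{S_i}u_{S_j}$.
\item[(c)] Every other $u_S$ is negligible.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $|S|$. By Lemma \ref{local}, it suffices to solve \eqref{hier} and the boundary condition up to errors that are negligible in $\mathcal D$. For $|S|=1$, apply Lemma \ref{calc}(a),(b).

Let $|S|>1$, and consider a term $Q(u_{S'},u_{S''})$ in \eqref{hier}. The sets $S'$ and $S''$ are disjoint. By induction and (G2), the term is negligible in $\mathcal D$ except in two cases. In the first, $S'$ and $S''$ belong to two siblings. In the second, one of them belongs to a pair of siblings and the other to the third sibling. This proves (c).

In the first case the source is a spot with covector $\zeta_i+\zeta_j$. We have $\tau_i+\tau_j\ne0$ and
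\[
p(\zeta_i+\zeta_j)=2\tau_i\tau_j\bigl(1-\langle\theta_i,\theta_j\rangle\bigr)\ne0 .
\]
Lemma \ref{calc}(c) and \eqref{sym} give (b).

In the second case $S$ belongs to the outgoing edge. By \eqref{res} and (b), the source is a spot with the null covector $\zeta_0$. Its profile is $2\ii^3\tau_0\mathfrak s$ times the product of the three incoming profiles, each written as in \eqref{near}. The product of the three Gaussians is a Gaussian in $(s,Y)$. Its integral along the direction $(1,\theta_0)$ is a Gaussian in $Y$. Lemma \ref{calc}(d), followed by (a) and (b) of that lemma, gives (a).
\end{proof}

\section{Stable Determination of the Coefficients}\label{s5}

Let $u_j^f$ and $\Theta_j$ correspond to $\mathbf a_j$, $j=1,2$, with the same background data $f$. We say that $\mathcal O(t,x)$ holds if there are $t^+>t$ and a neighborhood $U$ of $x$ such that
\[
\Theta_1\approx\Theta_2\qquad\text{on }[0,t^+]\times U .
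\]
Since the coefficients do not depend on time, $f$ can be delayed. It is therefore enough to check this relation near $(t,x)$. In $M^{\rm int}$ put $\phi=\beta_1/\beta_2$.

\subsection{The relay}

\begin{proposition}\label{relay}
Let the step $(x_*,x')$ and the time $t_*$ be as in Proposition \ref{tree}. In case {\rm(i)}, assume $\mathcal O(t_*+r,x')$. Then $\mathcal O(t_*,x_*)$ holds, and near $x_*$
\begin{equation}\label{coef}
\alpha_1\approx\alpha_2,\qquad\omega_1\approx\omega_2,\qquad\lambda_1\approx\phi\lambda_2,\qquad d\phi\approx0 .
\end{equation}
In case {\rm(ii)}, moreover, $\phi(x_*)\approx1$.
\end{proposition}

\begin{proof}
By compactness of $\mathcal A$, we may assume that $\mathbf a_1$ lies in a small neighborhood of a fixed element, while $\mathbf a_2\in\mathcal A$ is arbitrary. Choose a tree that is good for that element. We consider all trees close to it, and write $z$ for their root. Proposition \ref{waves} applies to both media.

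\textbf{Step 1. The measurement.}
Let $z'$ be the end of the outgoing edge of the root. In case (i) we take it at time $t_*+r$, and in case (ii) on $\Sigma$. Select three of the four edges entering the root, and let $S$ be the set of all their leaves. Define
\[
\mathcal I_j(f)=\begin{cases}(\beta_j\,\partial_tu_{j,S})(z')&\text{in case (i)},\\
(b\,\partial_\nu\partial_tu_{j,S}+c_j^2\partial_\nu u_{j,S})(z')&\text{in case (ii)}.\end{cases}
\]
In case (i), the hypothesis gives $\beta_1\partial_tu_1\approx\beta_2\partial_tu_2$ near $z'$. In case (ii) we use the DtN maps. In both cases Lemma \ref{interp}(b) yields
\begin{equation}\label{data}
|\mathcal I_1(f)-\mathcal I_2(f)|\le C\varepsilon^\mu h^{-K|S|}.
\end{equation}

The point $z'$ lies in $\mathcal D$. In case (ii), the reflected packet doubles the leading term of the normal derivative. So \eqref{prod} gives
\begin{equation}\label{asym}
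\mathcal I_j(f)=h^{-\nu}\Bigl(\mathfrak c_j\exp\Bigl(\int_{\mathcal T_{z'}}\Theta_j\Bigr)+O(\sqrt h)\Bigr),
\end{equation}
uniformly for $f$ in some $\mathcal F^{K'}_{\delta}$. The exponent $\nu$ is the same for both media. The numbers $\mathfrak c_j$ are bounded and independent of $f$. By (G3) and \eqref{nd}, $|\mathfrak c_1|\ge1/C$.

Choose $h$ to be a sufficiently small positive power of $\varepsilon$. Taking $f=0$ in \eqref{data} and \eqref{asym} gives $\mathfrak c_1\approx\mathfrak c_2$. For general $f$, the exponents in \eqref{asym} are real and bounded. With $\Theta=\Theta_1-\Theta_2$, we conclude that
\begin{equation}\label{sum}
\int_{\mathcal T_{z'}}\Theta\approx0 .
\end{equation}

\textbf{Step 2. Proof of $\mathcal O(t_*,x_*)$.}
For $1\le i\le4$, let $A_i$ be the integral of $\Theta$ over the $i$-th edge entering the root and all edges preceding it. Let $B$ be the integral over the outgoing edge. By \eqref{sum},
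\[
A_i+A_j+A_k+B\approx0
\]
for each of the four triples. These four equations imply $3A_1+B\approx0$.

The root $z$, the outgoing direction $\theta_0$ and the first incoming direction $\theta_1$ can be varied independently. Complete them smoothly to a tree. Do this so that the initial point of the first incoming edge, and all edges preceding it, depend only on the ray through $(z,\theta_1)$. Then $A_1=A_1(z,\theta_1)$ and $B=B(z,\theta_0)$. If $\mathcal X$ is the generator of the flow along rays, we have
\begin{equation}\label{flow}
\mathcal XA_1=\Theta(\partial_t+\theta_1),\qquad\mathcal XB=-\Theta(\partial_t+\theta_0).
\end{equation}

Define $X(z)$ by evaluating $A_1$ on a fixed smooth field of directions. The relation $3A_1(z,\theta_1)+B(z,\theta_0)\approx0$ shows that $A_1\approx X$ and $B\approx-3X$. By Lemma \ref{interp}(a) and \eqref{flow},
\[
(\Theta-dX)(\partial_t+\theta_1)\approx0,\qquad(\Theta-3\,dX)(\partial_t+\theta_0)\approx0 .
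\]
Each direction ranges over a fixed open subset of the unit sphere, so the vectors $\partial_t+\theta$ span the tangent space. Hence $\Theta\approx dX$ and $\Theta\approx3\,dX$. Therefore $\Theta\approx0$ near $z_*$.

\textbf{Step 3. A testing principle.}
Let $\mathcal P$ be a differential operator of order at most two with uniformly bounded coefficients, independent of $f$. We claim that if $\mathcal Pu_1^f\approx0$ at $(t_*,x)$, for $x$ near $x_*$, then all coefficients of $\mathcal P$ at these points are $\approx0$.

Take trees with root $(t_*,x)$ and background $0$. By Lemma \ref{interp}(b), $\mathcal Pu_{1,S}(t_*,x)=O(\varepsilon^\mu h^{-K|S|})$. For $S=S_1$, the function $u_{1,S}$ is a packet whose profile at the center is bounded away from zero. Taking $h$ to be a small power of $\varepsilon$, we see that the second order symbol of $\mathcal P$ is $\approx0$ at $dt-\theta_1^\flat$, for $\theta_1$ in an open set.

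A quadratic form that vanishes on an open piece of the light cone is a multiple of $p$. By equivalence of norms in finite dimensions, the symbol is therefore $\approx$ a multiple of $p$. Now take $S=S_1\cup S_2$. This gives a spot with nonzero profile and $p(\zeta_1+\zeta_2)\ne0$. So the multiple is $\approx0$. We discard the second order part and repeat the packet argument for the first order part, and then for the zeroth order part. The claim follows.

\textbf{Step 4. Proof of \eqref{coef}.}
By \eqref{Theta}, Step 2 states that
\[
\beta_1\partial_tu_1\approx\beta_2\partial_tu_2,\qquad\lambda_1d_xu_1\approx\lambda_2d_xu_2\qquad\text{on }[0,t^+]\times U .
\]
Integrating the first relation in time gives $u_2\approx\phi u_1$, and this may be differentiated. The second relation becomes
\[
(\phi\lambda_2-\lambda_1)\,d_xu_1+\lambda_2u_1\,d\phi\approx0 .
\]
Step 3 gives $\phi\lambda_2\approx\lambda_1$ and $\lambda_2d\phi\approx0$. It follows that $\phi^{-1}Q_2(u_2,u_2)\approx Q_1(u_1,u_1)$.

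The two equations now imply $\mathcal Pu_1\approx0$, where
\[
\mathcal P=\phi^{-1}P_2\phi-P_1=(\alpha_2-\alpha_1)\partial_t^2-(\omega_2-\omega_1)b\Delta_g-(\partial_t+\omega_2)\,\phi^{-1}[b\Delta_g,\phi].
\]
The coefficients of $\partial_t^2$, of the second spatial derivatives, and of the mixed derivatives are $\approx0$ by Step 3. This gives the remaining relations in \eqref{coef}.

\textbf{Step 5. Normalization in case (ii).}
Here the four edges entering the root are leaves. Let $\theta$ be the direction of one of them, or $\theta=N$. Put
\[
\mathcal E(\theta)=\exp\Bigl(\frac12\int(\gamma_1-\gamma_2)\Bigr),
\]
where the integral is over the geodesic from $\Gamma$ that arrives at $x_*$ with direction $\theta$.

Send a single packet along this geodesic, arriving at time $t_*$, with background $0$. By Lemma \ref{calc}(a), its profiles in the two media have ratio $\mathcal E(\theta)$. Since $u_2\approx\phi u_1$, Lemma \ref{interp}(b) gives $\mathcal E(\theta)\approx\phi(x_*)$. In particular $\phi(x_*)>0$.

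The outgoing edge retraces the normal geodesic. Moreover, $\mathfrak s$ is a quadratic form in $(\beta,\lambda)$, and $(\beta_1,\lambda_1)\approx\phi\,(\beta_2,\lambda_2)$. So \eqref{prod} gives
\[
1\approx\frac{\mathfrak c_2}{\mathfrak c_1}=\frac{\mathfrak s_2}{\mathfrak s_1}\,\mathcal E(\theta_1)\mathcal E(\theta_2)\mathcal E(\theta_3)\mathcal E(N)\approx\phi(x_*)^{-2}\phi(x_*)^4 .
\]
Hence $\phi(x_*)\approx1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $x\in M_T$. Choose $y_0\in\Gamma$, a number $\eta>0$, and a path from $y_0$ to $x$ of length $l$ with $2l+2\eta<T$. We can arrange that the path begins along the inward normal and, apart from $y_0$, lies in $M^{\rm int}$. Let $r_0$ be given by Proposition \ref{tree}.

Choose $x_1$ on the initial normal segment, with $d(x_1)\le r_0$. The part of the path after $x_1$ has positive distance from $\partial M$. So any point of this part can be reached by a finite sequence $x_0=y_0,x_1,x_2,\dots$ of successive points on the path, in which each $(x_i,x_{i-1})$ is a step of length $r_i\le r_0$. The first step is of type (ii), and the others are of type (i). Put $t_i=T-\eta-r_1-\dots-r_i$. Then
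\[
d(x_i)+\eta\le l+\eta<T-\eta-l\le t_i<T-r_i .
\]

By Proposition \ref{relay} and induction, $\mathcal O(t_i,x_i)$ holds for all $i\ge1$. Thus \eqref{coef} holds near every point of the path from $x_1$ to $x$. By compactness it holds on a neighborhood of this path.

Since $\phi(x_1)\approx1$ and $d\phi\approx0$, we get $\phi\approx1$ near $x$. Therefore $\alpha_1\approx\alpha_2$, $\omega_1\approx\omega_2$, $\beta_1\approx\beta_2$ and $\lambda_1\approx\lambda_2$ near $x$. As $c^2=b\omega$ and $\kappa=b\lambda$, this means $\mathbf a_1\approx\mathbf a_2$ near $x$. Finitely many such neighborhoods cover $Z$, and Lemma \ref{interp}(a) gives the estimate in $C^k(Z)$. \qed

\subsection{Proof of Theorem \ref{west}}
Integrate \eqref{KW} in time. This shows that $\varepsilon^{\rm K}$, defined with $m+1$ in place of $m$ and a sufficiently small radius, is at most $C\varepsilon^{\rm W}$. The result follows from Theorem \ref{main}. \qed

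\section{Instability of the Linear Problem}\label{s6}

\begin{proof}[Proof of Theorem \ref{lin}]
Take $\beta=\kappa=0$ and $c^2=b$, so that $\omega=1$. Let $0\ne\chi\in C_c^\infty(O)$ be real and supported in a coordinate chart. For a fixed $K>m$ and large $k$, put
\[
\alpha^\pm=1\pm q_k,\qquad q_k=k^{-K}\chi\cos(kx^1).
\]
The equations become $\Box u^\pm=\mp q_kJ\partial_t^2u^\pm$. Let $u^0$ solve $\Box u^0=0$ with boundary value $f$. Let $\mathcal G$ be the solution operator of $\Box$ with zero initial and boundary data, and put $\mathcal K=\mathcal Gq_kJ\partial_t^2$. By \eqref{en}, $\mathcal K$ has norm $O(k^{-1})$ on $E^{m-1}$. Hence
\begin{equation}\label{born}
u^+-u^-=-2\sum_{j\text{ odd}}\mathcal K^ju^0 .
\end{equation}

Away from the support of $f$, the singularities of $u^0$ propagate along generalized geodesics \cite{MS}. Since $O$ is in the shadow, $u^0$ is smooth on $[0,T]\times O$ for every $f$ in the $C^m$ closure of the admissible data. By the closed graph theorem, all derivatives of $u^0$ on $[0,T]\times\operatorname{supp}\chi$ are bounded by multiples of $\|f\|_{C^m}$.

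Let $a$ vanish near $t=0$, be supported in $[0,T]\times\operatorname{supp}\chi$, and be bounded in $C^\infty$. Then $\mathcal Ga$ is bounded in $C^\infty$. For an integer $i\ne0$, the covector $i\,dx^1$ is noncharacteristic for $\Box$. Solving term by term gives
\[
\mathcal G(e^{\ii ikx^1}a)=e^{\ii ikx^1}\tilde a+O(k^{-\infty}),
\]
where $\tilde a$ has the same properties as $a$.

By induction, for $j\ge1$ the function $\mathcal K^ju^0$ is, up to $O(k^{-\infty})$, a finite sum of terms $e^{\ii ikx^1}a_i$ with $i\equiv j\pmod2$. The $a_i$ are bounded in $C^\infty$, and those with $i\ne0$ are supported in $[0,T]\times\operatorname{supp}\chi$. So each term of \eqref{born} is $O(k^{-\infty})$ near $\Sigma$. The sum over $j\ge j_0$ is $O(k^{-j_0})$ in $E^{m-1}$. It follows that $\varepsilon^{\rm K}=O(k^{-\infty})$, whereas $\|\alpha^+-\alpha^-\|_{L^\infty}\asymp k^{-K}$.

For each $l$, take $K=m+l$, and then take $k$ so large that the asserted inequality holds and $\|q_k\|_{C^l}\le1/l$. The resulting coefficients $\alpha_l^\pm$ converge to $1$ in $C^\infty(M)$. Together with their limit they define a class.
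\end{proof}

\section{Conclusion and future work}\label{s7}

For the JMGT equation with nonvanishing nonlinearity, finite speed of propagation is the only geometric obstruction to interior H\"older stability from a boundary patch. For the linear equation the shadow is a further obstruction.

Several questions remain open. The order of linearization in our proof is the number of leaves of a tree. It can be very large, and the exponent $\mu$ correspondingly small. It would be useful to know how the best exponent decays with the depth into the shadow. The constants also depend on the distance from $Z$ to $\partial M$, and we have no estimate up to the boundary. The assumption $n\ge3$ provides the sideways direction $w$ in Proposition \ref{tree}, and dimension two requires another argument. Finally, we have assumed that $g$ and $b$ are known. Their stable recovery in the shadow is the natural next problem.

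\end{document}
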